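\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\p{{\mathfrak p}}
\def\vol{{\rm vol}}
\def\nwt{{\rm nwt}}
\def\E{{\rm e}}
\def\EA{{\rm E}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The ring of conditions for exponential varieties]{A short construction of the ring of conditions for exponential varieties}
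\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazarnovskii proved that exponential varieties in $\C^n$, taken up to numerical equivalence, form a ring, and that Newtonization identifies this ring with a ring of convex polytopes. We give a short proof. Its main step expresses the pseudovolume as the intersection number with an explicit real cycle on a toric variety. This expression comes from subdividing the projection of a polytope. The coefficients of the cycle are densities of lattice points in cones, so the same formula also shows that the intersection index is a density of intersection points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\subsection{Exponential Varieties}
An exponential sum is a finite linear combination of functions $\E^{\lambda(z)}$ on $\C^n$, where $\lambda\in{\C^n}^*$. Its Newton polytope is the convex hull of the exponents $\lambda$ that occur in it. The intersection theory for zero sets of such sums is due to B.~Kazarnovskii \cite{K25}. We begin with its definitions.

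Let $G$ be a finitely generated subgroup of ${\C^n}^*$ that spans ${\C^n}^*$ over $\C$. Consider the torus and the \emph{winding}
$$
\T_G={\rm Hom}(G,\C\setminus0),\qquad \omega\colon\C^n\to\T_G,\quad \omega(z)(g)=\E^{g(z)}.
$$
Composition with $\omega$ identifies Laurent polynomials on $\T_G$ with exponential sums whose exponents lie in $G$. A system of such sums therefore defines an algebraic variety $X_G\subset\T_G$. If $G$ is replaced by a larger group $H$, then $X_G$ is replaced by its preimage $X_H$ under the surjection $\T_H\to\T_G$.

An \emph{exponential variety} (\EA-variety) $X$ is given by any one of these \emph{models}. Its set of points is $\omega^{-1}(X_G)$, and its codimension always means the algebraic codimension $\codim X_G$; see \cite{K97}. Unions and intersections are formed on models, and the shift $z+X$ has the model $\omega(z)X_G$. Models are assumed to be equidimensional, and components are counted with their multiplicities. The empty variety has every codimension. An \emph{\EA-cycle} is a real linear combination of \EA-varieties.

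\subsection{The Intersection Index}
We use the standard Hermitian metric. Let $B_r\subset\C^n$ be the ball of radius $r$ about the origin, and let $\varkappa_n$ be the volume of the unit ball in $\R^n$. The \emph{angle} of a convex cone $K$ of dimension $\le n$ is $A(K)=\vol_n(K\cap B_1)/\varkappa_n$.

\begin{definition}\label{dfPseudo}
For a convex polytope $\Delta\subset{\C^n}^*$, the \emph{pseudovolume} is
\begin{equation}\label{eqPseudo}
\p(\Delta)=\frac1{(2\pi)^n}\sum_{\dim\Gamma=n}c(\Gamma)\,A(K_\Gamma)\,\vol_n(\Gamma).
\end{equation}
Here $\Gamma$ runs over the $n$-dimensional faces of $\Delta$. The dual cone $K_\Gamma$ is the set of $z$ for which $\lambda\mapsto\re\lambda(z)$ attains its maximum over $\Delta$ on all of $\Gamma$. Finally, $c(\Gamma)=|\det_\C(e_1,\dots,e_n)|^2$, where $e_1,\dots,e_n$ is a real orthonormal basis of the tangent space $T_\Gamma$. Equivalently, $c(\Gamma)=\cos(T_\Gamma^\perp,\sqrt{-1}\,T_\Gamma)$.
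\end{definition}

Angles are additive, so \eqref{eqPseudo} can be written as a sum over the $n$-dimensional cones of any refinement of the dual fan. Hence $\p$, like the volume, polarizes to a symmetric $n$-linear form $\p(\Delta_1,\dots,\Delta_n)$, the \emph{mixed pseudovolume}. It is defined on the real vector space of formal Minkowski differences of polytopes modulo translations.

Let ${\rm Sym}$ be the symmetric algebra of this space. Regard $\p$ as a linear functional on ${\rm Sym}$ that vanishes in degrees other than $n$, and put
$$
\mathfrak S={\rm Sym}\big/\{\xi\colon\ \p(\xi\eta)=0\text{ for all }\eta\in{\rm Sym}\}
=\mathfrak S_0\oplus\dots\oplus\mathfrak S_n .
$$
This is the ring $\mathfrak S_\p({\C^n}^*)$ of \cite{K25}.

An \EA-variety $X$ of codimension $k$ has a \emph{Newtonization} $X^\nwt\in\mathfrak S_k$. To obtain it, one writes the class of the model as a polynomial in Newton polytopes of Laurent polynomials, and projects these polytopes to ${\C^n}^*$; see Definition \ref{dfNewt}. If $X$ has codimension $n$, and the codimensions of $X_1,\dots,X_m$ add up to $n$, then
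$$
d_w(X)=n!\,\p(X^\nwt),\qquad I(X_1,\dots,X_m)=n!\,\p(X_1^\nwt\cdots X_m^\nwt)
$$
are called the \emph{weak density} and the \emph{intersection index}. All three notions extend linearly to \EA-cycles.

\subsection{Ring of Conditions of $\C^n$}
Two \EA-cycles of codimension $k\le n$ are \emph{numerically equivalent} if they have the same index with every \EA-variety of codimension $n-k$. Cycles of codimension $>n$ are equivalent to zero. Let $\mathcal C(\C^n)$ be the graded vector space of equivalence classes. The following statement is the main result of \cite{K25}, where it appears as Theorems 1.2--1.4 and Corollary 5.1.

\begin{theorem}\label{thmMain}
The Newtonization is well defined, and the following holds.

{\rm(i)} An exponential hypersurface with Newton polytope $\Delta$ has Newtonization $\Delta$.

{\rm(ii)} Let $X,Y$ be \EA-varieties of codimensions $k,l$. For all $z$ outside some exponential hypersurface, $X\cap(z+Y)$ is equidimensional of codimension $k+l$, and
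$$
(X\cap(z+Y))^\nwt=X^\nwt\cdot Y^\nwt .
$$
In particular, $d_w(X\cap(z+Y))=I(X,Y)$ if $k+l=n$. If $k=l$, then $(X\cup(z+Y))^\nwt=X^\nwt+Y^\nwt$.

{\rm(iii)} Two \EA-cycles of the same codimension are numerically equivalent if and only if their Newtonizations coincide.

{\rm(iv)} Union and intersection after a generic shift are well defined on equivalence classes and make $\mathcal C(\C^n)$ a graded ring. Newtonization is a ring isomorphism $\mathcal C(\C^n)\to\mathfrak S$.

{\rm(v)} Exponential hypersurfaces with Newton polytopes $\Delta_1,\dots,\Delta_n$ have intersection index $n!\,\p(\Delta_1,\dots,\Delta_n)$.
\end{theorem}

The proof occupies \S\S\ref{toric}--\ref{ring}. The case of real exponents was treated earlier in \cite{K22}, and the pseudovolume first appeared in the zero counts of \cite{K81,K84}.

The second half of \cite{K25} identifies the weak density with an asymptotic number of points. In \S\S\ref{density}--\ref{proofs} we prove this identification as well, with a remainder term; see Theorem \ref{thmDensity}. These two sections are not needed for Theorem \ref{thmMain}.

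\subsection{The Winding as a Cycle}
The difficulty in Theorem \ref{thmMain} is that the class of a model is a polynomial in polytopes in many ways. In \cite{K25} it is overcome in three stages. The ring of conditions of the torus is described through mixed volumes, following \cite{EKK}. The resulting polytope rings are shown to be functorial. Their ideals of relations are then computed by means of weighted fans, and the pseudovolume is found to vanish on the relations.

We replace these stages by one identity. On a smooth projective completion of $\T_G$ there is a real combination $\gamma$ of $n$-dimensional orbit closures, which plays the part of the homology class of the winding, such that
$$
n!\,\p(\text{projection of }P)=\deg\big([P]^n\gamma\big);
$$
see Proposition \ref{prKey}. An intersection number respects all relations in the Chow ring, so we never need to know what the relations are. The identity also gives the weak density in exactly the form produced by counting points. Our count uses neither the product of tropical fans nor the Ax--Zilber theory of atypical components, both of which enter the proof in \cite{K25}.

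Several ingredients are borrowed. The material of \S\ref{toric} is standard and goes back to De Concini and Procesi \cite{CP}; see also \cite{Te,Kh}. The subdivisions in \S\ref{key} are the coherent subdivisions of \cite{BS}. Selecting cones by a generic displacement is the idea of the Fulton--Sturmfels rule \cite{FS}, and \cite[\S6.1]{K25} uses it for the fan of an \EA-variety. The comparison of zeros with lattices and the passage to limits in a completion, both used in \S\ref{proofs}, come from \cite{K22,K25}.

\section{Toric Completions}\label{toric}
We use the following notation.

$\bullet$ $\T=\T_G$, $N=\dim\T$ and $G_\R=G\otimes_\Z\R$. A \emph{lattice polytope} is a convex polytope in $G_\R$ with vertices in $G$.

$\bullet$ $W$ is the dual space of $G_\R$, and $\Log\colon\T\to W$ is given by $(\Log t)(g)=\log|t(g)|$.

$\bullet$ $P^w$ is the face of a polytope $P$ on which $w\in W$ is maximal. Dual fans are accordingly formed by outer normals.

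$\bullet$ A \emph{completion} is a smooth projective toric variety $M\supset\T$. Its fan in $W$ is $\Sigma$, the orbit of a cone $\sigma\in\Sigma$ is $O_\sigma$, and its Chow ring with real coefficients is $A^*(M)$.

$\bullet$ A lattice polytope $P$ is \emph{compatible} with $M$ if $\Sigma$ refines its dual fan. In this case $P^\sigma$ denotes $P^w$ for $w$ in the relative interior of $\sigma$.

$\bullet$ For $G\subset H$, a completion $M'$ of $\T_H$ \emph{dominates} $M$ if $\T_H\to\T_G$ extends to a morphism $M'\to M$. Such a morphism maps each orbit onto an orbit, with fibres of constant dimension.

\smallskip
We need three textbook facts; see \cite[Chapters 2, 3, 5]{F}.

$(\mathbf t_1)$ Suppose we are given finitely many lattice polytopes in $H_\R$ and finitely many completions of tori $\T_{G_i}$ with $G_i\subset H$. Then some completion of $\T_H$ is compatible with all these polytopes and dominates all these completions.

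$(\mathbf t_2)$ Let $P$ be compatible with $M$. The closure of a hypersurface with Newton polytope $P$ contains no orbit, and its class $[P]\in A^1(M)$ depends only on $P$. These classes are additive in $P$, are preserved by pullback to dominating completions, and generate the algebra $A^*(M)$.

$(\mathbf t_3)$ If $\codim\sigma=k$, then $\deg([P]^k[\overline O_\sigma])=k!\,\vol_\Z(P^\sigma)$. Here $\vol_\Z$ is the $k$-dimensional volume for which the lattice $G\cap\sigma^\perp$ has covolume $1$.

\begin{definition}
A completion $M$ is \emph{good} for a variety $Y\subset\T$ of codimension $k$ if $\overline Y\cap O$ has codimension at least $k$ in $O$ for every orbit $O$.
\end{definition}

\begin{lemma}\label{lmGood}
{\rm(1)} Every variety $Y\subset\T$ has a good completion.

{\rm(2)} Let $M$ be good for $Y$, let $f\colon M'\to M$ be a dominating completion, and let $Y'\subset\T_H$ be the preimage of $Y$. Then $M'$ is good for $Y'$, and $[\overline{Y'}]=f^*[\overline Y]$.

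{\rm(3)} Let $M$ be good for varieties $Y,Z$ of codimensions $k,l$. For $t$ outside some hypersurface in $\T$, the variety $Y\cap tZ$ is equidimensional of codimension $k+l$, the completion $M$ is good for it, and $[\overline{Y\cap tZ}]=[\overline Y][\overline Z]$.
\end{lemma}

\begin{proof}
(1) Embed $\T$ in $\mathbb P^N$ in the usual way. The Chow form of the closure of $t^{-1}Y$ can be written as $\sum_g t(g)R_g$, where the $R_g$ are linearly independent weight vectors; see \cite[Chapters 4, 6]{GKZ}. Take $M$ compatible with the convex hull of the characters $g$ that occur. Then $t\mapsto\overline{t^{-1}Y}$ extends to a morphism $p\mapsto Z(p)$ from $M$ to the Chow variety of cycles of codimension $k=\codim Y$ in $\mathbb P^N$.

By continuity, $Z(tp)=t^{-1}Z(p)$, and $1\in Z(p)$ for all $p\in\overline Y$. Thus $tp\in\overline Y$ implies $t\in Z(p)$. Hence $\overline Y$ meets the orbit $\T p$ in codimension at least $k$.

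(2) The set $f^{-1}(\overline Y)$ has codimension at least $k$ in every orbit, so $M'$ is good for $Y'$. In particular, the part of this set outside $\T_H$ has codimension $>k$ in $M'$. The pullback of the cycle $\overline Y$ is therefore the closure of its restriction to $\T_H$, which is $Y'$.

(3) By Kleiman's theorem \cite{Kl}, two subvarieties of a homogeneous space meet in the expected codimension after a generic translation of one of them. Applying this on each orbit, we see that $\overline Y\cap t\overline Z$ has codimension at least $k+l$ in every orbit. As in (2), the intersection in $M$ is proper and has no components outside $\T$. It remains to note that $[t\overline Z]=[\overline Z]$.
\end{proof}

\section{Pseudovolume as an Intersection Number}\label{key}
Let $\pr\colon G_\R\to{\C^n}^*$ be the real linear extension of the inclusion of $G$. Its adjoint is the map $\rho=\Log\circ\,\omega\colon\C^n\to W$, that is,
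\begin{equation}\label{eqAdj}
(\rho z)(m)=\re\,(\pr m)(z),\qquad m\in G_\R .
\end{equation}
Fix a completion $M$ and a point $a\in W$. For $\tau\in\Sigma$ put $K_\tau=\rho^{-1}(\tau)$, and denote the linear span of $\tau$ by $V_\tau$.

\begin{definition}
A cone $\tau\in\Sigma$ is \emph{active} if its relative interior meets the affine space $a+\rho(\C^n)$. The point $a$ is \emph{generic} if it lies in no proper subspace of the form $V_\tau+\rho(\C^n)$ with $\tau\in\Sigma$.
\end{definition}

Let $a$ be generic. Then $V_\tau+\rho(\C^n)=W$ for every active cone $\tau$. Consequently,
\begin{equation}\label{eqTrans}
\pr\text{ is injective on }\tau^\perp,\qquad \dim K_\tau\le2n-\codim\tau .
\end{equation}
For an active cone $\sigma$ of codimension $n$, choose a basis $\nu=(\nu_1,\dots,\nu_n)$ of the lattice $G\cap\sigma^\perp$. As vectors in ${\C^n}^*$, the $\nu_j$ span a parallelepiped of $n$-dimensional volume $v_\sigma>0$. Put
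$$
\delta_\sigma=\frac{|\det_\C\nu|^2}{(2\pi)^n\,v_\sigma}\,A(K_\sigma),\qquad
\gamma=\sum_\sigma\delta_\sigma[\overline O_\sigma]\in A^*(M),
$$
where the sum is over the active cones of codimension $n$.

\begin{proposition}\label{prKey}
For all lattice polytopes $P_1,\dots,P_n$ compatible with $M$,
$$
n!\,\p(\pr P_1,\dots,\pr P_n)=\deg\big([P_1]\cdots[P_n]\,\gamma\big).
$$
\end{proposition}

\begin{proof}
Both sides are symmetric and additive in each argument. Every compatible polytope is a Minkowski difference of two lattice polytopes whose dual fan is exactly $\Sigma$. By polarization, we may assume that $P_1=\dots=P_n=P$ and that $\Sigma$ is the dual fan of $P$. Put $\Delta=\pr P$.

Consider the image of $P$ in ${\C^n}^*\times\R$ under $m\mapsto(\pr m,a(m))$. Its upper faces project to the cells of a subdivision of $\Delta$. By \eqref{eqAdj}, these cells are the sets $\pr P^{a+\rho z}$ with $z\in\C^n$. So there is one cell $\pr P^\tau$ for each active cone $\tau$, and by \eqref{eqTrans} its dimension is $\codim\tau$.

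Take an $n$-dimensional cell $\pr P^\sigma$. The function $\lambda\mapsto\re\lambda(z)$ attains its maximum over $\Delta$ on this whole cell exactly when $P^\sigma\subset P^{\rho z}$, that is, when $\rho z\in\sigma$. Hence $K_\sigma$ is the dual cone of the smallest face $\Gamma$ of $\Delta$ containing the cell. If $\dim\Gamma>n$, then $A(K_\sigma)=0$ and $\delta_\sigma=0$. If $\dim\Gamma=n$, then $\nu$ is a basis of $T_\Gamma$, and
$$
K_\Gamma=K_\sigma,\qquad c(\Gamma)=\frac{|\det_\C\nu|^2}{v_\sigma^2},\qquad
\vol_n(\pr P^\sigma)=v_\sigma\vol_\Z(P^\sigma).
$$
Each $n$-dimensional face of $\Delta$ is tiled by the cells it contains. Therefore \eqref{eqPseudo} becomes $\p(\Delta)=\sum_\sigma\delta_\sigma\vol_\Z(P^\sigma)$, and $(\mathbf t_3)$ completes the proof.
\end{proof}

\begin{example}
Let $n=1$. If $G=\Z+\Z\sqrt2$, then $\Delta$ is a segment, and the proposition says that it is tiled by the projections of the upper edges of the polygon $P$. If $G=\Z+\Z\sqrt{-1}$, then all rays are active and $A(K_\sigma)=1/2$. We get the semiperimeter of $\Delta$ divided by $2\pi$.
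\end{example}

\section{Newtonization and the Ring of Conditions}\label{ring}

\begin{proposition}\label{prHom}
For every completion $M$, the rule $[P]\mapsto\pr P$ defines a homomorphism of graded algebras $\Phi_M\colon A^*(M)\to\mathfrak S$. If $f\colon M'\to M$ is a dominating completion, then $\Phi_{M'}\circ f^*=\Phi_M$.
\end{proposition}

\begin{proof}
Let $F([P_1],\dots,[P_s])=0$ be a homogeneous relation of degree $k$. We must show that $F(\pr P_1,\dots,\pr P_s)=0$ in $\mathfrak S$, and we may assume $k\le n$.

Take any polytopes $\Delta_1,\dots,\Delta_{n-k}\subset{\C^n}^*$, and let $H\supset G$ contain their vertices. Then $\Delta_j=\pr Q_j$, where $Q_j$ is the convex hull of the same vertices in $H_\R$. By $(\mathbf t_1)$, there is a completion $M'$ of $\T_H$ that dominates $M$ and is compatible with all $Q_j$. The relation pulls back to $M'$, and Proposition \ref{prKey} for $M'$ gives
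\begin{multline*}
n!\,\p\big(F(\pr P_1,\dots,\pr P_s)\,\Delta_1\cdots\Delta_{n-k}\big)\\
=\deg\big(F([P_1],\dots,[P_s])\,[Q_1]\cdots[Q_{n-k}]\,\gamma\big)=0 .
\end{multline*}
By the definition of $\mathfrak S$, this is what we need. The equality $\Phi_{M'}\circ f^*=\Phi_M$ holds because it holds on the generators $[P]$.
\end{proof}

\begin{definition}\label{dfNewt}
Let $M$ be good for a model $X_G$ of an \EA-variety $X$. The \emph{Newtonization} of $X$ is $X^\nwt=\Phi_M[\overline{X_G}]$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmMain}]
A good completion exists by Lemma \ref{lmGood} (1). Any two choices of $(G,M)$ are dominated by a third. Hence $X^\nwt$ is well defined, by Lemma \ref{lmGood} (2) and Proposition \ref{prHom}.

(i) If the model has Newton polytope $P$, then $\pr P=\Delta$. Apply $(\mathbf t_2)$.

(ii) Take one completion $M$ that is good for both $X_G$ and $Y_G$. Use Lemma \ref{lmGood} (3) with $t=\omega(z)$, and apply $\Phi_M$. The excluded $t$ are the zeros of a nonzero Laurent polynomial, so the excluded $z$ are the zeros of a nonzero exponential sum. The completion $M$ is also good for the model of the union, whose closure has class $[\overline{X_G}]+[\overline{Y_G}]$.

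(iii) By (i) and (ii), every product of polytopes is the Newtonization of an \EA-variety. So an \EA-cycle $X$ of codimension $k\le n$ is numerically trivial exactly when $\p(X^\nwt\eta)=0$ for all $\eta\in\mathfrak S_{n-k}$. This means that $X^\nwt=0$. For $k>n$ both conditions hold trivially.

(iv) Newtonization is a linear map $\mathcal C(\C^n)\to\mathfrak S$. It is injective by (iii), and surjective because products of polytopes span $\mathfrak S$. By (ii), it carries generic unions and intersections to sums and products. The classes of these unions and intersections therefore depend only on the classes of the two varieties.

(v) This follows from (i) and the definition of the index.
\end{proof}

\begin{remark}
Definition \ref{dfNewt} agrees with the one in \cite{K25}. Suppose that $[\overline{X_G}]=F([P_1],\dots,[P_s])$. By Lemma \ref{lmGood}, the variety $X_G$ is numerically equivalent in $\T$ to the same polynomial in hypersurfaces with Newton polytopes $P_j$. The construction of \cite[\S4]{K25} then also gives $F(\pr P_1,\dots,\pr P_s)$.
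\end{remark}

\section{Strong Density}\label{density}

\subsection{Preliminaries}
From now on, $X$ is an \EA-variety of codimension $n$, with model $Y$ of dimension $d=N-n$, and $M$ is good for $Y$. Write $[\overline Y]$ as a polynomial in the classes $[P]$. For generic $a$, Proposition \ref{prKey} gives
\begin{equation}\label{eqWeak}
d_w(X)=\deg([\overline Y]\gamma)=\sum_\sigma\delta_\sigma m_\sigma,\qquad
m_\sigma=\deg([\overline Y][\overline O_\sigma]),
\end{equation}
where $\sigma$ runs over the active $d$-dimensional cones. Since $\overline Y$ misses the orbits of dimension $<n$, the number $m_\sigma$ is the total multiplicity of the finite set $\overline Y\cap O_\sigma$.

For $p\in M$ put
$$
X_p=\{z\in\C^n\colon\ \omega(z)p\in\overline Y\}.
$$
For $t\in\T$, the set $X_t$ is the deformation of $X$ with model $t^{-1}Y$. An isolated point of $X_p$ is counted with the local intersection number of the map $z\mapsto\omega(z)p$ and the cycle $\overline Y$. We use the principle of \emph{conservation of number} \cite[\S12]{Ch} in the following form. If the boundary of a closed ball $D$ misses $X_p$, then for all $p'$ near $p$ the set $X_{p'}\cap D$ is finite, misses $\partial D$, and has constant total multiplicity.

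A cone or a real subspace in $\C^n$ is \emph{totally real} if its real span contains no complex line. We also use the following notation.

$\bullet$ $\Sigma_Y$ consists of the $d$-dimensional cones with $m_\sigma>0$ and their faces.

$\bullet$ $\mathcal B$ is the union of the proper subspaces $V_\tau+\rho(\C^n)$ with $\tau\in\Sigma_Y$.

$\bullet$ For $a\notin\mathcal B$, the set $\mathcal E$ is the union of the cones $K_\tau$ over the active $\tau\in\Sigma_Y$. The set $\mathcal E'$ is the union of those among them that have dimension $<n$ or are not totally real. Its closed $S$-neighborhood is $\mathcal E'_S$.

\smallskip
In the language of \cite[\S6.1]{K25}, $\Sigma_Y$ is a sufficiently fine tropical fan of $Y$, the set $\mathcal B$ corresponds to its dangerous subspaces, and $\mathcal E$ is the support of the fan of $X$. Totally real cones are called complex non-degenerate there.

\subsection{The Density Theorem}
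The next statement gives Theorems 6.1 and 6.2 of \cite{K25} for the fan $\Sigma_Y$, with a remainder term.

\begin{theorem}\label{thmDensity}
{\rm(1)} The set $X_t$ is discrete for almost all $t\in\T$.

\smallskip\noindent
There is $R$ such that the following holds whenever $a=\Log t$ is at distance $>R$ from $\mathcal B$.

{\rm(2)} The set $X_t$ lies within a bounded distance of $\mathcal E$.

{\rm(3)} For every sufficiently large $S$, the set $X_t\setminus\mathcal E'_S$ is discrete, and the number of its points in $B_r$ is
$$
d_w(X)\,\varkappa_nr^n+O(r^{n-1}),\qquad r\to\infty .
$$

{\rm(4)} If all cones of $\mathcal E$ are totally real, then the whole set $X_t$ is discrete and satisfies the same formula.
\end{theorem}

\section{Proof of Theorem \ref{thmDensity}}\label{proofs}
Distances in $W$ are measured in a norm whose unit ball is a polytope. We shall use the fact that a nonempty polyhedron contains a translate of its recession cone and lies within a bounded distance of that cone.

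\subsection{Statements (1) and (2)}\label{pr12}
The sets $X_t$ are the fibres of the holomorphic map
$$
\C^n\times Y\to\T,\qquad (z,y)\mapsto\omega(-z)y,
$$
between spaces of dimension $N$. The image of the singular locus has measure zero, and by Sard's theorem so does the set of critical values. This proves (1).

Now let $\dist(a,\mathcal B)>R$. For $\tau\in\Sigma_Y$ and $0\le C\le R$ put
$$
N_\tau(C)=\{z\colon\ \dist(a+\rho z,\tau)\le C\}.
$$

\begin{lemma}\label{lmNear}
If $N_\tau(C)\ne\emptyset$, then $\tau$ is active, the cone $\tau+\rho(\C^n)$ contains the ball of radius $R$ about $a$, and $N_\tau(C)$ lies within a bounded distance of $K_\tau$.
\end{lemma}

\begin{proof}
The boundary of $\tau+\rho(\C^n)$ in $W$ lies in $\mathcal B$. The ball meets this cone and misses its boundary, so it lies in the interior. The interior is the sum of $\rho(\C^n)$ and the relative interior of $\tau$, so $\tau$ is active. Finally, $N_\tau(C)$ is a polyhedron with recession cone $K_\tau$.
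\end{proof}

In particular, a small perturbation of $a$ does not change the active cones of $\Sigma_Y$. Hence \eqref{eqTrans} holds for these cones, and \eqref{eqWeak} holds for our point $a$.

Let $\sigma\in\Sigma_Y$ have dimension $d$. Extend a basis $\nu$ of $G\cap\sigma^\perp$ to a basis $\mu_1,\dots,\mu_d,\nu_1,\dots,\nu_n$ of $G$ such that $\sigma$ is given by the conditions $w(\mu_j)\ge0$ and $w(\nu_j)=0$. The affine chart of $\sigma$ is $\C^d\times(\C\setminus0)^n$, with coordinates $x_j=t(\mu_j)^{-1}$ and $y_j=t(\nu_j)$. In this chart
$$
O_\sigma=\{x=0\},\qquad \omega(z)(x,y)=(x\,\E^{-\mu(z)},\,y\,\E^{\nu(z)}).
$$
We write $|x|=\max|x_j|$.

These charts cover $\overline Y$. Indeed, suppose that $\overline Y$ meets $O_\tau$ and $\dim\tau<d$. Then $\overline Y\cap\overline O_\tau$ is compact and has positive dimension. It cannot lie in the affine variety $O_\tau$, so it meets the orbit of a larger cone. Repeating this, we find that $\tau\in\Sigma_Y$.

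On a compact subset of the chart of $\sigma$, the map $\Log$ stays within a bounded distance of $\sigma$. So there are a neighborhood $U$ of $\overline Y$ and a constant $C$, independent of $t$, such that
\begin{equation}\label{eqCover}
\omega(z)t\in U\quad\Longrightarrow\quad z\in N_\sigma(C)\ \text{ for some $d$-dimensional }\sigma\in\Sigma_Y .
\end{equation}
For $R\ge C$, statement (2) now follows from Lemma \ref{lmNear}.

\subsection{Statement (3)}
We first choose constants that do not depend on $t$. Consider a $d$-dimensional cone $\sigma\in\Sigma_Y$ with $\det_\C\nu\ne0$. Let $\overline Y\cap O_\sigma$ consist of the points $(0,b_i)$ with multiplicities $m_i$, so that $\sum m_i=m_\sigma$. Take a closed ball $D$ about $0\in\C^n$ so small that the maps $z\mapsto b_i\E^{\nu(z)}$ are injective on $D$ and have disjoint images. Increase $C$ so that
\begin{equation}\label{eqC}
\dist\big(\Log(\omega(z)(x,b_i)),\,\sigma\big)\le C\quad\text{for }z\in D,\ (x,b_i)\in\T,\ |x|\le1 .
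\end{equation}
We use one $C$ for all such $\sigma$. There is $\varepsilon>0$ for which the following holds.

\smallskip
(a) If $|x|<\varepsilon$, then $X_{(x,b_i)}\cap D$ consists of isolated points of total multiplicity $m_i$.

(b) If $(x,y)\in Y$, $|x|<\varepsilon$ and $\dist(\Log(x,y),\sigma)\le C$, then $(x,y)=\omega(z)(x',b_i)$ for some $i$, some $z\in D$ and some $x'$ with $|x'|\le1$.

\smallskip
Claim (a) is conservation of number, because $z\mapsto\omega(z)(0,b_i)$ parametrizes a neighborhood of $(0,b_i)$ in $O_\sigma$. In (b), the point $y$ stays in a compact set. Since $\overline Y$ is closed, $y$ approaches the set $\{b_i\}$ as $x\to0$, and the claim follows.

Choose $R\ge C$ larger than the norms of all the vectors $\beta_i=\Log(1,b_i)$. We require one more property of $R$. If $w=\Log(x,y)$ is within $C$ of $\sigma$ and at distance $>R$ from all its proper faces, then $|x|<\varepsilon$, and $w$ is not within $C$ of any other $d$-dimensional cone. This holds for all large $R$.

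Now fix $t$ with $\dist(a,\mathcal B)>R$. Call an active $d$-dimensional cone $\sigma\in\Sigma_Y$ \emph{regular} if $K_\sigma$ is $n$-dimensional and totally real. If $\dim K_\sigma=n$, then $K_\sigma$ spans $L=\ker\re\nu$, and $L\cap\sqrt{-1}L=\ker\nu$. Hence $\sigma$ is regular exactly when $\delta_\sigma\ne0$, and in that case $\det_\C\nu\neq0$.

Let $\Theta$ be the union of the sets $N_\tau(R)$ with $\dim\tau<d$. By Lemma \ref{lmNear} and \eqref{eqTrans}, for large $S$ the set $\mathcal E'_S$ contains $\Theta+D$ and all the sets $N_\sigma(C)$ with $\sigma$ not regular. For regular $\sigma$ put
$$
\Lambda_{\sigma,i}=\{\zeta\in\C^n\colon\ \omega(\zeta)t=(x,b_i)\text{ with }|x|\le1\}.
$$
For fixed $\sigma$, the balls $\zeta+D$ with $\zeta\in\bigcup_i\Lambda_{\sigma,i}$ are disjoint by the choice of $D$. They lie in $N_\sigma(C)$ by \eqref{eqC}. Outside $\Theta$, the sets $N_\sigma(C)$ for different $\sigma$ do not meet.

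By \eqref{eqCover} and (b), the balls cover $X_t\setminus\mathcal E'_S$. A ball not contained in $\mathcal E'_S$ has its center outside $\Theta$, so by (a) it contains exactly $m_i$ points of $X_t$, all isolated. Thus $X_t\setminus\mathcal E'_S$ is discrete, and it remains to count the centers.

The equation $y=b_i$ defines a translate of the lattice $\nu^{-1}(2\pi\sqrt{-1}\,\Z^n)$ in $L$. The map $\nu=(\re\nu,\im\nu)$ has real Jacobian $|\det_\C\nu|^2$. Its part $\re\nu$ vanishes on $L$ and has Jacobian $v_\sigma$ on $L^\perp$. So $\im\nu$ has Jacobian $|\det_\C\nu|^2/v_\sigma$ on $L$, and the lattice has $|\det_\C\nu|^2/((2\pi)^nv_\sigma)$ points per unit volume.

The set $\Lambda_{\sigma,i}$ is the part of this translated lattice in the polyhedron
$$
\{\zeta\colon\ a+\rho\zeta\in\beta_i+\sigma\}.
$$
The polyhedron is nonempty by Lemma \ref{lmNear}, and its recession cone is $K_\sigma$. Therefore
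$$
\#(\Lambda_{\sigma,i}\cap B_r)=\delta_\sigma\varkappa_nr^n+O(r^{n-1}).
$$
The span of each cone of $\mathcal E'$ meets $L$ in dimension $<n$. Hence only $O(r^{n-1})$ of the balls meet $\mathcal E'_S\cap B_r$ or $\partial B_r$. Summing over $\sigma$ and $i$ with the weights $m_i$, and using \eqref{eqWeak}, we obtain (3).

\subsection{Statement (4)}
The following lemma is an application of the maximum principle. For a single subspace, compare \cite[Proposition 2.2]{Ru}.

\begin{lemma}\label{lmMax}
Suppose that a closed analytic subset of $\C^n$ lies within a bounded distance of a finite union of totally real subspaces $L_i$. Then it is discrete.
\end{lemma}

\begin{proof}
Let $Z$ be a component of positive dimension. Along a subsequence of $j\to\infty$, the closed sets $Z/j$ converge in the sense of Kuratowski to a closed set $Z_\infty$, and $0\in Z_\infty\subset\bigcup L_i$. Choose $q\in Z_\infty$ lying in the fewest of the $L_i$. All points of $Z_\infty$ near $q$ then lie in the same subspaces as $q$. Take complex linear coordinates in which one of these subspaces lies in $\R^n$.

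The pluriharmonic function $u(z)=-\re\sum_k(z_k-q_k)^2$ vanishes at $q$. For small $\eta>0$, it equals $-\eta^2$ on $Z_\infty\cap\{|z-q|=\eta\}$. So for large $j$ in the subsequence we have $u<-\eta^2/2$ on the intersection of $Z/j$ with this sphere, while $u>-\eta^2/2$ at some point of $Z/j$ inside it. This contradicts the maximum principle on $Z/j$.
\end{proof}

Assume that the spans $L_i$ of the cones of $\mathcal E$ are totally real. Let $\Omega$ be the closure of $\omega(\C^n)t$ in $M$, and take a point $p=\lim\omega(z_j)t$ of $\Omega$. After passing to a subsequence, each affine space $L_i-z_j$ either converges or escapes to infinity.

If $z\in X_p$, then $\omega(z+z_j)t\in U$ for large $j$. By \eqref{eqCover} and Lemma \ref{lmNear}, the distance from $z$ to $\bigcup_i(L_i-z_j)$ is then bounded by a constant independent of $z$ and $j$. Hence $X_p$ lies within a bounded distance of $\bigcup L_i$, and it is discrete by Lemma \ref{lmMax}. In particular, $X_t$ is discrete.

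By conservation of number, the total multiplicity of $X_p\cap B_1$ is locally bounded on the compact set $\Omega$, and so it is bounded. Since $X_{\omega(z)t}=X_t-z$, the set $X_t$ has a bounded number of points in every unit ball. All cones of $\mathcal E'$ now have dimension $<n$, so $\mathcal E'_S\cap B_r$ is covered by $O(r^{n-1})$ unit balls. Thus (4) follows from (3), and the theorem is proved.

\end{document}
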